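# Uniqueness for the completely correlated symbiotic branching model by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avneri and Mytnik proved uniqueness in law for the symbiotic branching model on $\mathbb R$ with correlation $\rho=1$, using a duality with the parabolic Anderson model. We give a direct proof, by showing that the penalized difference of the Laplace transforms of two solutions cannot have a positive maximum. The proof needs no dual process, no moment estimate and no general theory of martingale problems. We also give short proofs of their extinction theorems and their duality formula.

## 1. Introduction

### The theorem

Consider two nonnegative populations driven by the same space-time white noise:

$$
\partial_tU^i=\tfrac12\Delta U^i+\sqrt{U^1U^2}\,\dot W,\qquad i=1,2,\quad t\ge0,\ x\in\mathbb R .
$$

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and let $S_t$ be convolution with $p_t$, with $S_0$ the identity. Write $\langle f,g\rangle=\int fg\,dx$ and $\langle f,\mu\rangle=\int f\,d\mu$. The space $C_{\rm tem}$ (respectively $C_{\rm rap}$) consists of the continuous functions for which $\sup_xe^{\lambda|x|}|f(x)|$ is finite for every $\lambda<0$ (respectively every $\lambda>0$). These norms make both spaces Polish. A superscript $+$ denotes the nonnegative elements.

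A **solution** is a continuous $(C_{\rm tem}^+)^2$-valued process $U=(U^1,U^2)$, adapted to a filtration $(\mathcal F_t)$, with the following property. For every $T>0$ and $\phi\in C_{\rm rap}$ there is a continuous local martingale $M$ on $[0,T]$ such that, for both $i=1,2$,

$$
\langle U^i_t,S_{T-t}\phi\rangle=\langle U^i_0,S_T\phi\rangle+M_t,
\qquad
[M]_t=\int_0^t\langle U^1_sU^2_s,(S_{T-s}\phi)^2\rangle\,ds .
\tag{1}
$$

The martingale is the same for both populations because the noise is the same. This is the problem $(MP)_U$ of [1], except that [1] requires $M$ to be a square-integrable martingale. Our class of solutions therefore contains theirs.

**Theorem 1** ([1, Theorem 2.4]). *Let two solutions have the same initial distribution, an arbitrary probability measure on $(C^+_{\rm tem})^2$. Then they have the same finite-dimensional distributions, and hence the same law.*

### Previous work

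For noises with correlation $\rho$, uniqueness was proved by Mytnik [11] for $\rho=0$, and by Etheridge and Fleischmann [5] for $-1\le\rho<1$. Glöde and Mytnik [7] treated $\rho=1$ on $\mathbb Z^d$. The case $\rho=1$ on $\mathbb R$ was settled by Avneri and Mytnik [1], whose proof is the only one I know of. The recent duality-free theorem of Li, Xiong and Yang [8] concerns coefficients $\sqrt{uG(x,u)}$ with $G$ bounded, and does not cover this equation.

The proof in [1] has four ingredients.

1. It uses a second SPDE, the parabolic Anderson model. Shiga's theorems [12] supply a solution that is nonnegative and rapidly decaying.
2. It applies Itô's formula in two time variables. Taking expectations requires integrability of both processes.
3. Lemma 4.4.10 of Ethier and Kurtz [6] gives an identity at almost every time. A further approximation, for which [1] refers to [11], gives it at the time needed.
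4. A modification of [6, Proposition 4.4.7] passes to general initial laws and to finite-dimensional distributions.

### What is new

Section 2 is a complete proof of Theorem 1 that uses none of these ingredients. Its tools are one application of Itô's formula, Prokhorov's theorem, the Hahn decomposition, and uniqueness of Laplace transforms on $\mathbb R_+^n$.

The idea is visible without the space variable. If $dX=\sqrt{X^2-y^2}\,dB$ and $X\ge|y|$, the difference $D(t,\lambda)$ of the Laplace transforms of two solutions satisfies

$$
\partial_tD=\tfrac12\lambda^2\big(\partial_\lambda^2D-y^2D\big),
$$

and this equation obeys the maximum principle. We run the usual proof of that principle with $\lambda$ replaced by a measure.

Comparison principles have been used for martingale problems by Costantini and Kurtz [3], and optimality conditions for functions of a measure appear in [4]. There the variable is the state of the process, whereas here it is the test function. No result of those papers is needed.

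Sections 3 and 4 are not needed for Theorem 1. They recover the remaining theorems of [1].

## 2. Proof of Theorem 1

Following [1], put $X=U^1+U^2$ and $Y=U^1-U^2$, so that $|Y|\le X$. Subtracting the two equations in (1) at $t=T$, and using continuity, shows that almost surely $Y_t=S_tY_0$ for all $t$. Adding them shows that $N_s=\langle X_s,S_{T-s}\phi\rangle$ is $N_0$ plus a continuous local martingale, with

$$
d[N]_s=\langle X_s^2-Y_s^2,(S_{T-s}\phi)^2\rangle\,ds. \tag{2}
$$

**Proposition 2.** *Let $U,U'$ be solutions. Let $Z,Z'$ be random elements that are measurable at time $0$ in the respective filtrations. If $(Z,U_0)\overset d=(Z',U'_0)$, then $(Z,U_0,U_T)\overset d=(Z',U_0',U'_T)$ for every $T>0$.*

Theorem 1 follows by induction. Given $0=t_0<\dots<t_{n+1}$, apply the proposition to the solutions shifted by time $t_n$, with $Z=(U_{t_0},\dots,U_{t_n})$, the analogous $Z'$, and $T=t_{n+1}-t_n$.

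**Proof of Proposition 2.** Let $P,P'$ be the laws of $(Z,U)$ and $(Z',U')$, on the canonical space of paths satisfying $Y_t=S_tY_0$. Put $Q=P-P'$, and denote integrals by square brackets. The signed measure $Q$ vanishes on $\mathcal G=\sigma(Z,U_0)$, and every $Y_t$ is $\mathcal G$-measurable.

Fix $\varepsilon>0$ and define the cutoff

$$
\chi_t=\Big(1-\varepsilon\sup_{s\le t,\ x\in\mathbb R}\frac{X_s(x)^2}{\cosh x}\Big)^+ .
$$

It is adapted, continuous and nonincreasing, and it tends to $1$ as $\varepsilon\to0$. Moreover,

$$
Y_t(x)^2\le X_t(x)^2\le\varepsilon^{-1}\cosh x\qquad\text{on }\{\chi_t>0\}. \tag{3}
$$

For $A\in\mathcal G$, $t\in[0,T]$, and a measure $\mu\ge0$ on $\mathbb R$ with $\langle\cosh,\mu\rangle<\infty$, set

$$
G(t,\mu)=\chi_te^{-\langle X_t,\mu\rangle},\qquad m(t,\mu)=e^{t/2}\langle\cosh,\mu\rangle,
$$

$$
\Phi_A(t,\mu)=Q[1_AG(t,\mu)]-P'[1-\chi_t]-\varepsilon\sqrt{m(t,\mu)} .
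$$

**It suffices to prove that $\Phi_A(t,\mu)\le0$ always.** Indeed, letting $\varepsilon\to0$ then gives $Q[1_Ae^{-\langle X_T,\mu\rangle}]\le0$, and exchanging the two solutions gives equality. Take $\mu=\sum_j\lambda_j\delta_{x_j}$ with $\lambda_j\geq 0$. By uniqueness of Laplace transforms, $Q$ vanishes on all events $A\cap\{(X_T(x_1),\dots,X_T(x_n))\in B\}$ with $B$ Borel. These form a $\pi$-system generating $\sigma(Z,U_0,U_T)$, which proves the proposition.

Suppose, then, that some $\Phi_A$ takes a positive value.

**Step 1: the maximum is attained.** Since $0\le G\le1$, every $\Phi_A$ is negative outside

$$
\mathcal K=\{(t,\mu):0\le t\le T,\ m(t,\mu)\le\varepsilon^{-2}\}.
$$

Give measures the weak topology. Then $m$ is lower semicontinuous, and $\mathcal K$ is compact by Prokhorov's theorem.

For each path, $X$ is jointly continuous and $\sup_{t\le T}X_t(x)=o(\cosh x)$ as $|x|\to\infty$. Hence $\langle X_t,\mu\rangle$ is continuous on $\mathcal K$. By bounded convergence, $G$ is continuous from $\mathcal K$ to $L^1(P+P')$, so $\sup_AQ[1_AG]$ is continuous on $\mathcal K$. Thus $\sup_A\Phi_A$ is upper semicontinuous on $\mathcal K$ and attains its positive maximum at a point $(t,\mu)$, which we now fix.

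Let $A\in\mathcal G$ be the positive set in a Hahn decomposition of the signed measure $B\mapsto Q[1_BG(t,\mu)]$ on $\mathcal G$. This set attains the supremum at $(t,\mu)$. So $(t,\mu)$ is a global maximum point of $\Phi_A$, with positive value. Since $Y_t(x)^2$ is nonnegative and $\mathcal G$-measurable, the choice of $A$ also gives

$$
Q[1_AG(t,\mu)Y_t(x)^2]\ge0\qquad\text{for all }x. \tag{4}
$$

We have $t>0$, because $G(0,\mu)$ is $\mathcal G$-measurable and so $\Phi_A(0,\mu)\le0$. We also have $\mu\ne0$, because $Q[1_A\chi_t]=-Q[1_A(1-\chi_t)]\le P'[1-\chi_t]$ and so $\Phi_A(t,0)\le0$.

Put $\mu_r=S_r\mu$ for $0\le r\le t$, identified with its density when $r>0$. Since $S_r\cosh=e^{r/2}\cosh$,

$$
m(t-r,\mu_r)=m(t,\mu). \tag{5}
$$

Thus $r\mapsto(t-r,\mu_r)$ is a continuous curve in $\mathcal K$, along which $\Phi_A$ is continuous. We will find a larger value of $\Phi_A$ on this curve. Define

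$$
k(r,x)=Q\big[1_AG(t-r,\mu_r)\big(X_{t-r}(x)^2-Y_{t-r}(x)^2\big)\big].
$$

By (3) and bounded convergence, $k$ is continuous on $[0,t]\times\mathbb R$, and

$$
|k(r,x)|\le\varepsilon^{-1}\cosh x. \tag{6}
$$

**Step 2: the second derivative test.** Let $x\in\Sigma:=\operatorname{supp}\mu$, let $I$ be a bounded open interval around $x$, and put $\nu=\mu(\,\cdot\cap I)/\mu(I)$. The measure $\mu+a\nu$ is nonnegative for $|a|<\mu(I)$. By maximality,

$$
0\ge\frac{d^2}{da^2}\Big|_{a=0}\Phi_A(t,\mu+a\nu)
=Q\big[1_AG(t,\mu)\langle X_t,\nu\rangle^2\big]+\frac{\varepsilon\, m(t,\nu)^2}{4\,m(t,\mu)^{3/2}} .
$$

Shrink $I$ to $\{x\}$. The bound (3) justifies both the differentiation and this limit. Together with (4), we obtain

$$
k(0,x)\le-c\cosh^2x\quad\text{for }x\in\Sigma,
\qquad\text{where } c=\frac{\varepsilon e^t}{4\,m(t,\mu)^{3/2}}>0. \tag{7}
$$

Comparing (6) and (7) shows that $\Sigma$ is compact. In particular, $\mu_r\in C_{\rm rap}$ for $r>0$.

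**Step 3: moving along the curve.** Let $0<\delta<h\le t$. Apply (2) with test function $\mu_\delta$ and terminal time $t-\delta$, so that $N_s=\langle X_s,\mu_{t-s}\rangle\ge0$. For each of the two solutions, Itô's formula gives

$$
d(\chi e^{-N})=-\chi e^{-N}dN+\tfrac12\chi e^{-N}d[N]+e^{-N}d\chi .
$$

Integrate over $[t-h,t-\delta]$, multiply by $1_A$, and apply $Q$.

The first term contributes zero: it has bounded quadratic variation by (3), and $A$ is known at time $0$. The integral of the last term lies between $-(\chi_{t-h}-\chi_{t-\delta})$ and $0$. It therefore contributes at most $P'[\chi_{t-h}-\chi_{t-\delta}]$, which is exactly the increase of $P'[1-\chi_s]$ over this interval. By (5),

$$
\Phi_A(t-\delta,\mu_\delta)-\Phi_A(t-h,\mu_h)\le\frac12\int_\delta^hJ(r)\,dr,
\qquad J(r):=\int k(r,x)\mu_r(x)^2\,dx. \tag{8}
$$

By (7), continuity of $k$ and compactness of $\Sigma$, there is $\gamma\in(0,t]$ such that $k(r,x)\le-c/2$ whenever $r\le\gamma$ and $\operatorname{dist}(x,\Sigma)\le\gamma$. If instead $\operatorname{dist}(x,\Sigma)>\gamma$, then $\mu_r(x)\le\mu(\mathbb R)p_r(\gamma)$. Using (6), we get for $0<r\le\gamma$

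$$
J(r)\le-\frac c2\|\mu_r\|_2^2+(\varepsilon^{-1}+c)\,\mu(\mathbb R)\,p_r(\gamma)\,\langle\cosh,\mu_r\rangle .
$$

The last term tends to $0$ as $r\to0$. Also $\|\mu_r\|_2\ge\|\mu_t\|_2>0$, because the heat semigroup contracts $L^2$. So we can choose $h>0$ with $J<0$ on $(0,h]$. Letting $\delta\to0$ in (8) gives

$$
\Phi_A(t,\mu)<\Phi_A(t-h,\mu_h),
$$

contradicting maximality. This proves Proposition 2 and Theorem 1. $\qquad\blacksquare$

## 3. Extinction without duality

In [1], the next theorem is deduced from the duality and from decay of the parabolic Anderson model. It also follows directly from (1). We use the half-moment method familiar from linear systems [9, 10, 2]. The use of the negative part $Y^-$ comes from [7, 1].

**Theorem 3** ([1, Theorems 2.10 and 2.11]). *Let $U$ be a solution with deterministic initial value $(u,v)$.*

*(a) Suppose $u,v\in L^1$ and $\theta:=\int(u-v)\ge0$. Then $\langle U^2_t,1\rangle\to0$ and $\langle U^1_t,1\rangle\to\theta$ almost surely as $t\to\infty$.*

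*(b) Suppose $u,v$ are bounded and $\theta:=\lim_{\ell\to\infty}\frac1{2\ell}\int_{-\ell}^{\ell}(u-v)$ exists and is nonnegative. Then, for every $g\in L^1$, $\langle U^2_t,g\rangle\to0$ and $\langle U^1_t,g\rangle\to\theta\int g$ in probability.*

**Proof.** Fix $0<h\le t$, $L>0$ and a compactly supported continuous $g\ge0$. For $s\le t$, put

$$
g_s=S_{t-s}g,\qquad N_s=\langle U^2_s,g_s\rangle,\qquad q_s=\langle U^1_sU^2_s,g_s^2\rangle .
$$

Since $N$ is a nonnegative local martingale, both $N$ and $\sqrt N$ are supermartingales. As $g$ and $t$ are arbitrary, it follows that $\mathbb EU^2_s\le S_sv$ almost everywhere, for each $s$. Likewise $\mathbb EU^1_s\le S_su$.

For $\eta>0$, the process $\sqrt{N_s+\eta}+\frac18\int_0^s(N_r+\eta)^{-3/2}q_r\,dr$ is also a nonnegative local martingale. Letting $\eta\to0$ gives

$$
\mathbb E\int_0^t1_{\{N_s>0\}}N_s^{-3/2}q_s\,ds\le8\sqrt{N_0}. \tag{9}
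$$

Now $U^2=\min(U^1,U^2)+Y^-\le\sqrt{U^1U^2}+Y^-$. Cauchy–Schwarz on $[-L,L]$ yields

$$
N_s\le\sqrt{2Lq_s}+R_s,\qquad R_s:=\langle Y_s^-+1_{\{|x|>L\}}U_s^2,\,g_s\rangle .
$$

So either $N_s\le2R_s$ or $N_s^2\le8Lq_s$. In both cases,

$$
\sqrt{N_s}\le\sqrt{2R_s}+8L\,1_{\{N_s>0\}}N_s^{-3/2}q_s .
$$

Take expectations and average over $s\in[t-h,t]$. Using $\mathbb E\sqrt{N_t}\le\mathbb E\sqrt{N_s}$, Jensen's inequality and (9), we obtain

$$
\mathbb E\sqrt{\langle U^2_t,g\rangle}\le\frac{64L}h\sqrt{\langle S_tv,g\rangle}
+\sup_{t-h\le s\le t}\sqrt{2\big\langle Y_s^-+1_{\{|x|>L\}}S_sv,\ S_{t-s}g\big\rangle}. \tag{10}
$$

By monotone convergence, (10) also holds for $g=1$.

Choose $h=t^{3/4}$ and $L=t^{2/3}$, and let $t\to\infty$. Then $L/h\to0$. For integrable $f\ge0$, Chebyshev's inequality gives

$$
\sup_{r\le t}\int_{|x|>L}S_rf\le\int_{|x|>L/2}f+\frac{4t}{L^2}\|f\|_1\to0 .
$$

In case (a), take $g=1$ and apply this with $f=v$. In case (b), keep $g$ compactly supported, apply it with $f=g$, and use $S_sv\le\|v\|_\infty$. In both cases, only the term in (10) containing $Y_s^-$ remains to be controlled.

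*(a)* Since $\theta\ge0$, dominated convergence gives, as $s\to\infty$,

$$
\|Y_s^-\|_1\le\|Y_s-\theta p_s\|_1\le\int|Y_0(y)|\,\|p_s(\cdot-y)-p_s\|_1\,dy\to0 .
$$

Hence $\mathbb E\sqrt{\langle U_t^2,1\rangle}\to0$. Apply the maximal inequality on $[t,T]$ to the supermartingale $\sqrt{\langle U^2_s,S_{T-s}g\rangle}$, with $g$ compactly supported. Letting $g\uparrow1$ and then $T\to\infty$ gives

$$
\mathbb P\Big(\sup_{s\ge t}\langle U_s^2,1\rangle>\eta\Big)\le\eta^{-1/2}\,\mathbb E\sqrt{\langle U_t^2,1\rangle}\to0 .
$$

This proves almost sure convergence. Finally, $\langle U^1_t,1\rangle=\langle U^2_t,1\rangle+\theta$.

*(b)* Since $p_1(x)=\int_{|x|}^\infty\ell p_1(\ell)\,d\ell$, dominated convergence gives

$$
Y_s(0)=\int_0^\infty\Big(\frac1{2\ell\sqrt s}\int_{-\ell\sqrt s}^{\ell\sqrt s}Y_0\Big)\,2\ell^2p_1(\ell)\,d\ell\to\theta .
$$

Also $|\partial_xY_s|\le\|Y_0\|_\infty/\sqrt s$. Therefore, uniformly in $s\in[t-h,t]$,

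$$
\langle|Y_s-\theta|,S_{t-s}g\rangle\le|Y_s(0)-\theta|\,\|g\|_1+\frac{\|Y_0\|_\infty}{\sqrt s}\int\big(|x|+\sqrt h\big)g(x)\,dx\to0 .
$$

As $Y_s^-\le|Y_s-\theta|$, (10) shows that $\langle U^2_t,g\rangle\to0$ in probability. Taking $s=t$ in the last display gives $\langle Y_t,g\rangle\to\theta\int g$, and hence the limit for $U^1$. Both limits extend to all $g\in L^1$ by linearity and density, because $\mathbb E|\langle U^i_t,g\rangle|\le\|U_0^i\|_\infty\|g\|_1$. $\qquad\blacksquare$

## 4. The duality formula

The duality was not used above, but it is of independent interest. The computation below is that of [1]. The cutoff from Section 2 replaces the integrability and approximation steps, and removes the assumption that the initial law has compact support.

The statement involves the parabolic Anderson model $\partial_tV=\frac12\Delta V+V\dot W$ with $V_0=\phi\in C_{\rm rap}^+$. By [12], it has a unique continuous $C^+_{\rm rap}$-valued solution. We use the equation in its martingale form: for $f\in C_{\rm tem}$ and $T>0$, the process $\langle V_s,S_{T-s}f\rangle$ is a continuous local martingale with quadratic variation $\int_0^s\langle V_r^2,(S_{T-r}f)^2\rangle\,dr$.

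**Theorem 4** ([1, Theorem 2.3]). *If $U$ is any solution and $V$ is independent of $U$, then for every $T>0$,*

$$
\mathbb E\,e^{-\langle X_T,\phi\rangle}
=\mathbb E\exp\Big(-\langle X_0,V_T\rangle-\frac12\int_0^T\langle V_r^2,Y_{T-r}^2\rangle\,dr\Big).
$$

**Proof.** Let $\chi$ be as in Section 2, and let $\kappa_s=(1-\varepsilon\sup_{r\le s,\,x}V_r(x)\cosh x)^+$. On the triangle $s,t\ge0$, $s+t\le T$, define

$$
\begin{aligned}
H(s,t)&=\kappa_s\chi_t\exp\Big(-\langle X_t,S_{T-s-t}V_s\rangle-\tfrac12\int_0^s\langle V_r^2,Y_{T-r}^2\rangle\,dr\Big),\\
a(s,t)&=\tfrac12\mathbb E\big[H(s,t)\,\langle X_t^2-Y_t^2,(S_{T-s-t}V_s)^2\rangle\big],\\
b(s,t)&=\tfrac12\mathbb E\big[H(s,t)\,\langle (S_{T-s-t}X_t)^2-Y_{T-s}^2,V_s^2\rangle\big].
\end{aligned}
$$

Where $H\ne0$, we have $V_s\le Ce^{-|x|}$ and $X_t,|Y_0|\le Ce^{|x|/2}$, with $C$ deterministic. The heat semigroup preserves these bounds up to time $T$, with a larger constant. So the spatial integrands in $a$ and $b$ are bounded by a constant times $e^{-|x|}$. By dominated convergence, $a$ and $b$ are continuous on the closed triangle. They agree on the edge $s+t=T$.

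Put $F=\mathbb EH$. Apply Itô's formula in $t$ with $V$ held fixed, and in $s$ with $U$ held fixed. The stochastic integrals have bounded quadratic variation, so for $s+t+h\le T$,

$$
\begin{aligned}
\Big|F(s,t+h)-F(s,t)-\int_t^{t+h}a(s,r)\,dr\Big|&\le\mathbb E[\chi_t-\chi_{t+h}],\\
\Big|F(s+h,t)-F(s,t)-\int_s^{s+h}b(r,t)\,dr\Big|&\le\mathbb E[\kappa_s-\kappa_{s+h}].
\end{aligned}
$$

Take $h=T/n$ and $(s,t)=(jh,T-(j+1)h)$ for $0\le j<n$. By uniform continuity, the two integrals differ by $o(h)$, uniformly in $j$. Subtracting, summing over $j$ and letting $n\to\infty$ gives

$$
|F(0,T)-F(T,0)|\le\mathbb E[1-\chi_T]+\mathbb E[1-\kappa_T].
$$

The formula follows by bounded convergence as $\varepsilon\to0$. $\qquad\blacksquare$
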